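# The Optimal Range of Uniformity for Mixed Ratios of Characteristic Polynomials from the Unitary Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed ratio is a product of ratios and logarithmic derivatives of characteristic polynomials. We bound the error in the asymptotic formula for its average over $U(N)$, explicitly and uniformly in the number of factors and in the radius $r<1$ of the disc containing the variables. For $k$ pairs of logarithmic derivatives the formula holds up to $k_c=\big(\frac{N(1-r)}{2(1+r)}\big)^2$, and this threshold is optimal, constant included. Beyond it we determine the limit of the true moment divided by the main term. For a fixed number of factors we obtain the optimal order of the error.

## 1 Introduction

Let $\chi_g(z)=\det(I-zg^{-1})$. This paper is about the averages

$$
R_N(\mathcal A,\mathcal B,\mathcal C,\mathcal D,\mathcal E,\mathcal F)=\int_{U(N)}\frac{\prod_{\alpha\in\mathcal A}\chi_g(\alpha)\prod_{\beta\in\mathcal B}\chi_{g^{-1}}(\beta)}{\prod_{\delta\in\mathcal D}\chi_g(\delta)\prod_{\gamma\in\mathcal C}\chi_{g^{-1}}(\gamma)}\prod_{\varepsilon\in\mathcal E}\frac{\chi_g'(\varepsilon)}{\chi_g(\varepsilon)}\prod_{\varphi\in\mathcal F}\frac{\chi_{g^{-1}}'(\varphi)}{\chi_{g^{-1}}(\varphi)}\,dg .
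$$

Extending the method of Bump and Gamburd [BG06], Riedtmann [Rie18, Section 5.4] writes $R_N$ as a combinatorial main term plus an error. She obtains a usable bound for the error when some of the six sets are empty and the number of factors is fixed. For $n$ logarithmic derivatives at points of modulus at most $r$, her bound is $O_{r,n}(r^{2N}N^{2n-1})$.

For a fixed number of factors, the question can be settled with the ratio theorem of Conrey, Farmer and Zirnbauer [CFZ07]. We do so first: all six sets may be present, and the exponent $2n-1$ becomes $n-2$, which is optimal. However, the number of terms in the ratio theorem grows exponentially with the number of factors, and they cancel heavily. Our main concern is how many factors the asymptotic formula can bear.

- Theorem 4.6 bounds the error for all six sets at once, with no implicit constants. For logarithmic derivatives, let
$$k_c=\left(\frac{N(1-r)}{2(1+r)}\right)^2 .$$
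If $\mathcal E$ and $\mathcal F$ each consist of $k\le(1-\eta)^2k_c$ points of modulus at most $r$, then the error is at most $4k\,e^{-\eta^{3/2}(1-r)N/2}$ times the largest value of the main term.

- Theorem 5.2 shows that $k_c$ is the true threshold and describes what happens beyond it. Suppose for instance that $r\to1$, that $(1-r)N\to\infty$ and that $k/((1-r)N)^2\to\kappa$. Then

$$
\frac{(1-r^2)^{2k}}{k!}\int_{U(N)}\left|\frac{\chi_g'(r)}{\chi_g(r)}\right|^{2k}dg\;\longrightarrow\;
\begin{cases}
1&\text{if }\kappa\le\frac1{16},\\[2pt]
1-\frac3\pi\arccos\big((16\kappa)^{-1/6}\big)&\text{if }\frac1{16}\le\kappa\le4,\\[2pt]
0&\text{if }\kappa\ge4 .
\end{cases}\tag{1.1}
$$

In the work on logarithmic derivatives known to us, the number of factors is fixed. This includes the exact formula of Conrey and Snaith [CS08], the asymptotics near the unit circle in [BB+19] and [BCIS26], and the estimates behind Ge's mesoscopic central limit theorem [Ge22]. Exact formulas for moments of traces of any degree are given in [Irf26]. Diaconis and Shahshahani [DS94] show that these moments are Gaussian up to degree $N$. As the $k$-th power of the logarithmic derivative has mean degree $k\frac{1+r^2}{1-r^2}$, their theorem only accounts for $k$ of order $(1-r)N$, the square root of the true range. Quantitative Gaussian approximations for traces, based on the Borodin–Okounkov formula [BO00], are due to Johansson and Lambert [JL21].

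The case $r=0$ is classical. There the moment counts permutations without long increasing subsequences [Rai98], and the normalized moment drops abruptly from 1 to 0 at $k=N^2/4$ [BDJ99]. For $r>0$ the transition turns out to be continuous on the scale of $k_c$.

Our method views the relative error as the probability that a random partition has more than $N$ parts. A vertex operator identity bounds this probability by the norm of a shifted symmetric function. We then control that norm by an inequality for polynomials whose roots are moved.

One point remains open. We can also measure the error against the Gaussian moments at the given points, rather than against their maximum. In that stronger sense we reach the optimal threshold $k_c$ for points on a ray from the origin, but only $k_c/4$ for arbitrary configurations.

### 1.1 Structure of this paper

Section 2 fixes the notation and expresses the error as an inner product. Section 3 contains two estimates for the length of a random partition. In Section 4 we treat mixed ratios, first with a fixed and then with an arbitrary number of factors. Section 5 proves that the thresholds are optimal and derives (1.1).

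## 2 Background and notation

### 2.1 Sets of variables and the stable value

A set of variables $\mathcal X$ is a finite sequence of complex numbers. We write $l(\mathcal X)$ for its length and $\mathfrak e(\mathcal X)$ for the product of its elements. The notations $\overline{\mathcal X}$, $\mathcal X^{-1}$ and $\operatorname{abs}(\mathcal X)\le r$ apply to each element. The elements of $\mathcal C,\mathcal D,\mathcal E,\mathcal F$ always lie in the open unit disc. The symbol $\oint$ denotes the average over $|\zeta|=1$.

**Definition 2.1** (stable value). Set

$$
Z=\frac{\prod_{\alpha,\gamma}(1-\alpha\gamma)\prod_{\beta,\delta}(1-\beta\delta)}{\prod_{\alpha,\beta}(1-\alpha\beta)\prod_{\gamma,\delta}(1-\gamma\delta)},\qquad
u_{\mathcal B,\mathcal C}(z)=\sum_{\beta\in\mathcal B}\frac{\beta}{1-\beta z}-\sum_{\gamma\in\mathcal C}\frac{\gamma}{1-\gamma z}.
$$

The stable value of the mixed ratio is

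$$
R_\infty(\mathcal A,\dots,\mathcal F)=Z\sum_M\prod_{(\varepsilon,\varphi)\in M}\frac1{(1-\varepsilon\varphi)^2}\prod_{\varepsilon\notin M}u_{\mathcal B,\mathcal C}(\varepsilon)\prod_{\varphi\notin M}u_{\mathcal A,\mathcal D}(\varphi),\tag{2.1}
$$

where $M$ runs over the partial matchings between $\mathcal E$ and $\mathcal F$.

Suppose that $\mathcal A,\dots,\mathcal D$ are empty. Then $R_\infty$ is the permanent of $\big((1-\varepsilon\varphi)^{-2}\big)$ if $l(\mathcal E)=l(\mathcal F)$, and zero otherwise. This is the main term of Riedtmann's logarithmic derivative theorem.

We use two measures for the size of the main term. The first is

$$V(\mathcal B,\mathcal C,\mathcal F)=R_\infty(\overline{\mathcal B},\mathcal B,\mathcal C,\overline{\mathcal C},\overline{\mathcal F},\mathcal F).$$

The second, $V^+(\mathcal B,\mathcal C,\mathcal F)$, is given by the same expression (2.1) with $\varepsilon\varphi$ replaced by $|\varepsilon\varphi|$ and each $u$ by $|u|$. Clearly $V\le V^+$.

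### 2.2 The ring of symmetric functions

We refer to [Mac95] for the power sums $\mathfrak p_m$, the Schur functions $\mathfrak s_\lambda$ and the Hall inner product, which we take to be linear in its first argument. We work in the Hilbert space completion of the ring of symmetric functions. The adjoint of $\partial/\partial\mathfrak p_m$ is multiplication by $\mathfrak p_m/m$. Equivalently, the inner product is that of $L^2$ when the $\mathfrak p_m/\sqrt m$ are regarded as independent standard complex Gaussian variables.

A *linear form* is a series $t=\sum t_m\mathfrak p_m$ with $\sum|t_m|<\infty$ and $\|t\|^2=\sum m|t_m|^2<\infty$. Orthonormal linear forms are again independent standard complex Gaussians. For linear forms $t,t',L_j$ and constants $c_j$, translating the Gaussian measure gives

$$
\langle e^t,e^{t'}\rangle=e^{\langle t,t'\rangle},\qquad
\Big\|e^t\prod_j(L_j+c_j)\Big\|=\|e^t\|\,\Big\|\prod_j\big(L_j+\langle L_j,t\rangle+c_j\big)\Big\|.\tag{2.2}
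$$

Let $\Pi_N$ be the orthogonal projection onto the closed span of the $\mathfrak s_\lambda$ with $l(\lambda)\le N$, and let $\Pi_N^\perp=1-\Pi_N$. A function $\Phi=e^tL_1\cdots L_k$ can be evaluated at $g\in U(N)$ by setting $\mathfrak p_m=\operatorname{tr}g^m$, and its expansion into homogeneous parts converges uniformly in $g$. For two such functions, Schur orthogonality therefore reads

$$
\int_{U(N)}\Phi(g)\overline{\Psi(g)}\,dg=\langle\Pi_N\Phi,\Psi\rangle.\tag{2.3}
$$

For variables in the open unit disc, define

$$
\Phi_{\mathcal B,\mathcal C,\mathcal F}=e^t\prod_{\varphi\in\mathcal F}L_\varphi,\qquad
t=\sum_{m\ge1}\frac{\mathfrak p_m(\mathcal C)-\mathfrak p_m(\mathcal B)}m\,\mathfrak p_m,\qquad
L_\varphi=-\sum_{m\ge1}\varphi^{m-1}\mathfrak p_m .\tag{2.4}
$$

Note that $\langle L_\varphi,L_\psi\rangle=(1-\varphi\bar\psi)^{-2}$ and $\langle L_\varphi,t\rangle=u_{\overline{\mathcal B},\overline{\mathcal C}}(\varphi)$.

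With $\Phi=\Phi_{\mathcal B,\mathcal C,\mathcal F}$ and $\Psi=\Phi_{\overline{\mathcal A},\overline{\mathcal D},\overline{\mathcal E}}$, the integrand of $R_N$ is $\Phi(g)\overline{\Psi(g)}$. Differentiating the first identity in (2.2) in the directions $L_\varphi$ and $L_{\bar\varepsilon}$ shows that $\langle\Phi,\Psi\rangle=R_\infty$. Hence $\|\Phi\|^2=V(\mathcal B,\mathcal C,\mathcal F)$, and

$$
R_\infty-R_N=\langle\Pi_N^\perp\Phi,\Pi_N^\perp\Psi\rangle.\tag{2.5}
$$

## 3 On the length of a random partition

By (2.5), we need to estimate the weight that $|\langle\Phi,\mathfrak s_\lambda\rangle|^2$ puts on long partitions. For $s>0$ and $|\zeta|=1$, let $\tau_\zeta$ be the substitution

$$\mathfrak p_m\longmapsto\mathfrak p_m-2\sinh(ms)\,\zeta^m .$$

The next identity restates the vertex operator form of Macdonald's operator at $q=t$; see [Mac95, Chapter VI] and Lascoux and Thibon [LT04]. We include a proof.

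**Proposition 3.1** (contents as shifted norms). *Let $\Phi=e^tL_1\cdots L_k$, where the coefficients of all the linear forms are $O(\rho^m)$ for some $\rho<e^{-s}$. Then*

$$
\oint\|\tau_\zeta\Phi\|^2=\sum_\lambda|\langle\Phi,\mathfrak s_\lambda\rangle|^2\Big(1+4\sinh^2\!s\,\sum_{i\ge1}\sum_{j=1}^{\lambda_i}e^{2s(i-j)}\Big).
$$

*Proof.* Write $\tau_\zeta=\sum_j\zeta^j\tau^{(j)}$, where $\tau^{(j)}$ lowers the degree by $j$, and let $\Phi_d$ be the homogeneous parts of $\Phi$. The part of degree $d$ of $\tau_\zeta\Phi$ is $\sum_j\zeta^j\tau^{(j)}\Phi_{d+j}$, which converges absolutely because $\rho e^s<1$. By Parseval's identity it is enough to prove the formula for each $\Phi_d$. We do so by showing that $D=\oint\tau_\zeta^*\tau_\zeta$ is diagonal in the Schur basis, with the stated eigenvalues.

Put $q=e^{-2s}$ and $z=e^{-s}/\zeta$. In $n$ variables $y_i$, the function $Df$ is the constant term at $z=0$ of

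$$
\prod_{i=1}^n\frac{1-zy_i/q}{1-zy_i}\;f\big[\mathfrak p_m\mapsto\mathfrak p_m(y)+(q^m-1)z^{-m}\big].
$$

Let $T_i$ replace $y_i$ by $qy_i$, and let $\Delta$ be the Vandermonde determinant. The value at infinity and the residues at $z=1/y_i$ give

$$
Df=q^{-n}\Big(f+(q-1)\sum_i\prod_{j\ne i}\frac{qy_i-y_j}{y_i-y_j}\,T_if\Big)=q^{-n}\Big(f+\frac{q-1}\Delta\sum_iT_i(\Delta f)\Big).
$$

Since $\Delta\mathfrak s_\lambda=\det\big(y_i^{\lambda_j+n-j}\big)$, the eigenvalue on $\mathfrak s_\lambda$ is

$$
q^{-n}+(q-1)\sum_{i\le n}q^{\lambda_i-i}=1+\frac{(q-1)^2}q\sum_i\sum_{j\le\lambda_i}q^{j-i}.\qquad\square
$$

**Corollary 3.2** (long partitions). *In the setting of Proposition 3.1, suppose that $\|\tau_\zeta\Phi\|\le e^{\epsilon(\zeta)}\|\Phi\|$, where $\epsilon\ge0$ and $\oint\epsilon\le3s\ell$. Then*

$$\|\Pi_N^\perp\Phi\|^2\le(1+3\ell)\,e^{-2sN}\max_\zeta\|\tau_\zeta\Phi\|^2 .$$

*Proof.* Call the maximum $B$. Proposition 3.1 shows that $\|\Phi\|^2\le B$. If $l(\lambda)>N$, then the first column of $\lambda$ contributes at least

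$$4\sinh^2\!s\sum_{i=0}^Ne^{2si}=(1-e^{-2s})(e^{2s(N+1)}-1)\ge2s(e^{2sN}-1).$$

Therefore

$$
2s(e^{2sN}-1)\|\Pi_N^\perp\Phi\|^2\le\oint\big(\|\tau_\zeta\Phi\|^2-\|\Phi\|^2\big)\le\oint(1-e^{-2\epsilon})\|\tau_\zeta\Phi\|^2\le6s\ell B .
$$

Divide by $2s$ and add the inequality $\|\Pi_N^\perp\Phi\|^2\le B$. $\square$

In the opposite direction we only need exponentials, whose weights are Schur measures [Oko01]. The criterion below is the familiar one from the Gross–Witten transition [GW80]: the density predicted for the eigenvalues becomes negative.

**Lemma 3.3** (short partitions). *Let $t$ be a linear form with $\sum m|t_m|<\infty$, and set $\varrho(\zeta)=N+2\operatorname{Re}\sum mt_m\zeta^m$. If $\varrho\le-b<0$ on an arc of length $2a\le2$, then*

$$\|\Pi_Ne^t\|^2\le e^{-c_0a^2b^2}\|e^t\|^2$$

*for an absolute constant $c_0>0$.*

*Proof.* Let $\psi\ge0$ be the tent function of height $H$ on the arc. Its Fourier coefficients satisfy $|\hat\psi_m|\le H\min\{a,1/(am^2)\}$. Hence $v=\sum_{m\ge1}\hat\psi_m\mathfrak p_m$ is a linear form with $\|v\|^2=O(H^2)$, uniformly in $a$. Since $N\hat\psi_0+2\operatorname{Re}v(g)=\operatorname{tr}\psi(g)\ge0$, two applications of (2.3) give

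$$
\|\Pi_Ne^t\|^2\le e^{N\hat\psi_0}\|\Pi_Ne^{t+v}\|^2\le e^{N\hat\psi_0+\|t+v\|^2}=\|e^t\|^2\exp\Big(\oint\psi\varrho+\|v\|^2\Big).
$$

Now $\oint\psi\varrho\le-abH/2\pi$. Take $H$ to be a small constant multiple of $ab$. $\square$

## 4 Averages of mixed ratios

### 4.1 A fixed number of factors

For $\mathcal E=\mathcal F=\emptyset$, the following proposition is Corollary 1.2 of [CFZ07], which we assume. We deduce the general case by differentiating, as Conrey and Snaith [CS08] do for logarithmic derivatives alone.

**Proposition 4.1** (exact formula). *Suppose that $l(\mathcal D)\le N+l(\mathcal A)$ and $l(\mathcal C)\le N+l(\mathcal B)$. Let the elements of $\mathcal A,\mathcal B,\mathcal E,\mathcal F$ be non-zero, and let those of $\mathcal A\cup\mathcal E\cup\mathcal B^{-1}\cup\mathcal F^{-1}$ be pairwise distinct. Then*

$$
R_N=\sum_{\substack{\mathcal S\subset\mathcal A\cup\mathcal E,\ \mathcal T\subset\mathcal B\cup\mathcal F\\ l(\mathcal S)=l(\mathcal T)}}\frac{\mathfrak e(\mathcal S)^N\mathfrak e(\mathcal T)^N}{\mathfrak e(\mathcal S\cap\mathcal E)\,\mathfrak e(\mathcal T\cap\mathcal F)}\,R^\dagger_\infty(\mathcal A_*,\mathcal B_*,\mathcal C_*,\mathcal D_*,\mathcal E\setminus\mathcal S,\mathcal F\setminus\mathcal T),\tag{4.1}
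$$

*where*

$$\mathcal A_*=(\mathcal A\setminus\mathcal S)\cup\mathcal T^{-1},\quad\mathcal B_*=(\mathcal B\setminus\mathcal T)\cup\mathcal S^{-1},\quad\mathcal C_*=\mathcal C\cup(\mathcal T\cap\mathcal F),\quad\mathcal D_*=\mathcal D\cup(\mathcal S\cap\mathcal E).$$

*The dagger means that for each $w$ in $\mathcal S\cap\mathcal E$ or $\mathcal T\cap\mathcal F$, the factor $1-w^{-1}w$ is omitted from $Z$.*

*Proof.* Introduce a new variable $w'$ for each $w\in\mathcal E\cup\mathcal F$. Apply the cited case to $(\mathcal A\cup\mathcal E',\mathcal B\cup\mathcal F',\mathcal C\cup\mathcal F,\mathcal D\cup\mathcal E)$, and differentiate once in each $w'$ at $w'=w$.

Fix a term of the sum. If $w'$ lies in $\mathcal S\cup\mathcal T$, then $Z$ contains the vanishing factor $1-w/w'$. The derivative must fall on this factor, and it yields $1/w$.

The remaining variables $w'$ enter through two kinds of factors. Factors involving a single $w'$ equal 1 at $w'=w$ and have derivative $u_{\mathcal B_*,\mathcal C_*}(\varepsilon)$ or $u_{\mathcal A_*,\mathcal D_*}(\varphi)$. Factors involving two of them have the form

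$$
\frac{(1-\varepsilon'\varphi)(1-\varepsilon\varphi')}{(1-\varepsilon'\varphi')(1-\varepsilon\varphi)}=1+\frac{(\varepsilon'-\varepsilon)(\varphi'-\varphi)}{(1-\varepsilon'\varphi')(1-\varepsilon\varphi)} .
$$

The product rule now gives the sum over matchings in (2.1). $\square$

**Corollary 4.2** (order of the error). *Fix $0<r<1$, the sets $\mathcal C,\mathcal D$ and the lengths of the other four sets. Let $\operatorname{abs}(\mathcal E),\operatorname{abs}(\mathcal F)\le r$.*

1. *Uniformly for $\operatorname{abs}(\mathcal A),\operatorname{abs}(\mathcal B)\le r$,*
$$R_N=R_\infty+O\big(r^{2N}N^{l(\mathcal A)+l(\mathcal B)+l(\mathcal E)+l(\mathcal F)-2}\big).$$
2. *Fix $\mathcal A,\mathcal B$ with $r<\operatorname{abs}(\mathcal A),\operatorname{abs}(\mathcal B)\le1$ such that $\mathcal A\cup\mathcal B^{-1}$ has no repetitions. Then $R_N$ is the sum of the terms of (4.1) with $\mathcal S\subset\mathcal A$ and $\mathcal T\subset\mathcal B$, up to $O\big(r^NN^{\max\{l(\mathcal E),l(\mathcal F)\}-1}\big)$.*

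*Proof.* Call a variable small if it lies in $\mathcal E\cup\mathcal F$ or, in the first case, in $\mathcal A\cup\mathcal B$. The error is holomorphic in the small variables on a polydisc of radius greater than $r$. As in [Ge22], we use the maximum principle to separate them: for large $N$ it suffices to bound the error when the $i$-th small variable has modulus $r(1+i/N)$. Any two are then at least $r/N$ apart.

In a term of (4.1), each small variable in $\mathcal S\cup\mathcal T$ contributes $O(r^N)$. The only unbounded quantities are the reciprocals $1/(w-\tilde w)=O(N)$. Here $w$ and $\tilde w$ are small, they both lie in $\mathcal A\cup\mathcal E$ or both in $\mathcal B\cup\mathcal F$, and only $w$ lies in $\mathcal S\cup\mathcal T$. After expanding the $u$'s, each such pair occurs at most once in any product.

In the first case, the terms with $l(\mathcal S)=1$ therefore obey the stated bound, and those with $l(\mathcal S)\ge2$ are $r^{4N}N^{O(1)}$. In the second case, the terms with one small variable in $\mathcal S\cup\mathcal T$ obey the stated bound, and those with more are $r^{2N}N^{O(1)}$. $\square$

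*Remark 4.3.* The first bound is attained. Let $\mathcal C=\mathcal D=\emptyset$, let $\mathcal A=\mathcal B$ consist of $b$ copies of $r$, and let $\mathcal E=\mathcal F$ consist of $k$ copies of $r$, with $b+k\ge1$. The substitution $\mathfrak p_m\mapsto(-1)^{m-1}y^m$ shows that $\sum_j\langle\Phi,\mathfrak s_{\langle1^j\rangle}\rangle y^j=(-y)^k(1+ry)^{-b-k}$. Keeping only $j=N+1$ in (2.5), we get

$$R_\infty-R_N\ge r^{2(N+1-k)}\binom{N+b}{b+k-1}^2 .$$

The corollary also sharpens Riedtmann's explicit formula for $n$-tuples of eigenvalues [Rie18, Section 5.5]. Its error comes from averaging $n$ factors of the form $-N/2+z\chi'(z)/\chi(z)$. After multiplying out, part 1 reduces that error from $O(r^{2N}N^{3n+2})$ to $O(r^{2N}N^{n-2})$.

### 4.2 Inequalities for bounding the error term

The substitution $\tau_\zeta$ adds a constant to each factor $L_\varphi$. The next lemma controls the effect on the norm. Its first two parts are standard; the first rests on the argument behind Marcus's permanent inequality [Mar63]. The third allows the constants to have arbitrary phases.

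**Lemma 4.4** (moving the factors). *Let $L_1,\dots,L_k$ be non-zero linear forms, $x$ a linear form of norm 1, and $h>0$. For constants $a_j,c_j$, set $P=\prod(L_j+a_j)$ and $P_c=\prod(L_j+a_j+c_j)$.*

1. *We always have $\|P_c\|\le\|P\|\prod_j(1+|c_j|/\|L_j\|)$.*
2. *If $c_j=h\langle L_j,x\rangle$ for all $j$, then $\|P_c\|\le e^{h\sqrt k}\|P\|$.*
3. *If $|c_j|\le h|\langle L_j,x\rangle|$ for all $j$, then $\|P_c\|\le e^{2h\sqrt k}\|P\|$.*

*Proof.* Choose an orthonormal basis of the span of $x,L_1,\dots,L_k$ that contains $x$. We are then dealing with polynomials in finitely many Gaussian variables.

(1) Multiplication $A$ by $L_j+a_j$ satisfies $A^*A-AA^*=\|L_j\|^2$. So $\|AQ\|\ge\|L_j\|\|Q\|$ for every polynomial $Q$, whence $\|(A+c_j)Q\|\le(1+|c_j|/\|L_j\|)\|AQ\|$. Change the factors one at a time.

(2) Here $P_c=e^{h\,\partial/\partial x}P$, and $\partial/\partial x$ has norm at most $\sqrt k$ on polynomials of degree at most $k$.

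(3) Condition on all the variables except $x$. A factor that does not involve $x$ has $c_j=0$. Every other factor is a multiple of some $x-x_j$, and its root moves by at most $h$. It thus suffices to show that for any $x_1,\dots,x_k\in\mathbb C$,

$$
\int_{\mathbb C}\prod_j(|x-x_j|+h)^2e^{-|x|^2}\,d^2x\le e^{4h\sqrt k}\int_{\mathbb C}\prod_j|x-x_j|^2e^{-|x|^2}\,d^2x.\tag{4.2}
$$

Let $\xi$ be a rotation invariant complex random variable with $|\xi|\le\sqrt k$ and $\mathbb P(|\xi|>y)=h/(h+y)$ for $0\le y<\sqrt k$. Then $\mathbb E\xi=0$ and $\mathbb E|\xi|^2\le2h\sqrt k$. For $0<|w|\le\sqrt k$, averaging over the argument of $\xi$ gives

$$
\mathbb E\log|w+\xi|=\mathbb E\log\max\{|w|,|\xi|\}=\log|w|+\int_{|w|}^{\sqrt k}\frac{h\,dy}{y(h+y)}=\log\frac{|w|+h}{1+h/\sqrt k}.
$$

For $|w|>\sqrt k$ the expectation is $\log|w|$. In both cases

$$\log(|w|+h)\le\mathbb E\log|w+\xi|+h/\sqrt k .$$

Let $F(x)$ be the integrand on the right of (4.2). As $|x|^2=\mathbb E|x+\xi|^2-\mathbb E|\xi|^2$, the integrand on the left is almost everywhere at most

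$$e^{4h\sqrt k}\exp\big(\mathbb E\log F(x+\xi)\big)\le e^{4h\sqrt k}\,\mathbb EF(x+\xi),$$

by Jensen's inequality. Integrating over $x$ proves (4.2). $\square$

From now on we take $s=\sigma(1-r)$ with $0\le r<1$ and $0<\sigma\le\frac12$, so that $r<e^{-s}$. For $|w|\le r$ define

$$
\mu(w)=\log\left|\frac{1-e^{-s}w}{1-e^sw}\right|,\qquad c(w)=\frac{2\sinh s}{(1-e^sw)(1-e^{-s}w)} .
$$

Summing the series in (2.4) gives

$$
\tau_\zeta L_\varphi=L_\varphi+\zeta c(\varphi\zeta),\qquad
\operatorname{Re}(\tau_\zeta t-t)=\sum_{\beta\in\mathcal B}\mu(\beta\zeta)-\sum_{\gamma\in\mathcal C}\mu(\gamma\zeta).\tag{4.3}
$$

**Lemma 4.5** (size of the shifts). *Put $s^*=s/(1-2\sigma^2)$ and $h=2s^*\frac{1+r}{1-r}$. For $|w|\le r$:*

1. $-\frac{2r}{1+r}s^*\le\mu(w)\le\frac{2r}{1-r}s^*$;
2. $|c(w)|\le c(|w|)$ *and* $|c(w)|\le h(1-r^2)/|1-rw|^2$;
3. *the positive and negative parts $\mu^\pm$ satisfy* $\oint\mu^\pm(w\zeta)\le s$, *and* $\oint(1-|w|^2)|c(w\zeta)|\le3s$.

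*Proof.* For $0\le y\le s$ we have $\cosh y-1\le\frac23\sigma^2(1-r)^2$. Consequently,

$$
\frac{\cosh y\pm r}{1\pm r}\le1+\tfrac23\sigma^2,\qquad\frac{\sinh s}s\le1+\tfrac23\sigma^2,\qquad\frac{1-2r\cosh y+r^2}{(1-r)^2}\ge1-\tfrac43\sigma^2 .
$$

We also note that $(1+\frac23\sigma^2)/(1-\frac43\sigma^2)\le1/(1-2\sigma^2)$.

(1) Write $\mu(w)=\int_{-s}^s\operatorname{Re}\frac{e^yw}{1-e^yw}\,dy$. The integrand is largest at $w=r$ and smallest at $w=-r$. Pairing $y$ with $-y$ gives

$$\pm\mu(w)\le\int_0^s\frac{2r(\cosh y\mp r)}{1\mp2r\cosh y+r^2}\,dy,$$

and the estimates above apply.

(2) The functions $c(w)$ and $(1-rw)/(1-e^{\pm s}w)$ have non-negative Taylor coefficients. This gives the first claim, and it shows that

$$|c(w)||1-rw|^2\le c(r)(1-r^2)^2=\frac{2(1-r^2)^2\sinh s}{1-2r\cosh s+r^2}\le h(1-r^2).$$

(3) The integral in (1) shows that $\mu\ge-s$, and $\mu(w\zeta)$ has mean zero. This bounds the means of $\mu^\pm$. Next, by Cauchy–Schwarz,

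$$
\oint(1-|w|^2)|c(w\zeta)|\le2\sinh s\,\bigg(1-\Big(\frac{2|w|\sinh s}{1-|w|^2}\Big)^2\bigg)^{-1/2}\le\frac73s\Big(1-\frac{49}{144}\Big)^{-1/2}\le3s.\qquad\square
$$

### 4.3 An arbitrary number of factors

For $j=1,2$ define

$$
N_j(\mathcal B,\mathcal C,\mathcal F)=\frac{2r}{1-r}\,l(\mathcal B)+\frac{2r}{1+r}\,l(\mathcal C)+2j\,\frac{1+r}{1-r}\sqrt{l(\mathcal F)} .
$$

**Theorem 4.6** (mixed ratios). *Let $N\ge1$, $0\le r<1$ and $0<\eta<1$. Let $\mathcal A,\dots,\mathcal F$ contain $n$ variables in total, all of modulus at most $r$.*

1. *If $N_1(\mathcal B,\mathcal C,\mathcal F)$ and $N_1(\mathcal A,\mathcal D,\mathcal E)$ are at most $(1-\eta)N$, then*
$$|R_N-R_\infty|\le2n\,e^{-\eta^{3/2}(1-r)N/2}\sqrt{V^+(\mathcal B,\mathcal C,\mathcal F)\,V^+(\mathcal A,\mathcal D,\mathcal E)}.$$
2. *If the same condition holds with $N_2$ in place of $N_1$, then the same bound holds with $V$ in place of $V^+$.*

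*Proof.* Let $\Phi=\Phi_{\mathcal B,\mathcal C,\mathcal F}$, $k=l(\mathcal F)$ and $\ell=l(\mathcal B)+l(\mathcal C)+k$. Put $a_\varphi=\langle L_\varphi,t\rangle$ and $\sigma=\sqrt\eta/2$. By (2.2) and (4.3),

$$
\|\tau_\zeta\Phi\|=\exp\Big(\sum_\beta\mu(\beta\zeta)-\sum_\gamma\mu(\gamma\zeta)\Big)\,\|e^t\|\,\|P_c\|,\qquad P_c=\prod_\varphi\big(L_\varphi+a_\varphi+\zeta c(\varphi\zeta)\big).
$$

Moreover $\|\Phi\|=\|e^t\|\|P\|$, where $P=\prod(L_\varphi+a_\varphi)$.

We first check the hypothesis of Corollary 3.2. Lemma 4.4(1) gives $\|\tau_\zeta\Phi\|\le e^{\epsilon(\zeta)}\|\Phi\|$ with

$$\epsilon(\zeta)=\sum_\beta\mu^+(\beta\zeta)+\sum_\gamma\mu^-(\gamma\zeta)+\sum_\varphi(1-|\varphi|^2)|c(\varphi\zeta)|,$$

and $\oint\epsilon\le3s\ell$ by Lemma 4.5(3). It remains to bound $\|\tau_\zeta\Phi\|$ uniformly in $\zeta$.

For part 2, take $x=(1-r^2)L_{r\bar\zeta}$. This form has norm 1, and $\langle L_\varphi,x\rangle=(1-r^2)/(1-r\varphi\zeta)^2$. Lemmas 4.5(2) and 4.4(3) yield

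$$\|e^t\|\|P_c\|\le e^{2h\sqrt k}\sqrt V .$$

For part 1, put $L_\varphi^+=-L_{|\varphi|}$ and $x=(1-r^2)L_r^+$, which have non-negative coefficients. By Lemma 4.5(2),

$$|c(\varphi\zeta)|\le c(|\varphi|)\le h\langle L^+_\varphi,x\rangle .$$

So in the orthogonal basis of power sums $\mathfrak p_\lambda$, the coefficients of $P_c$ are dominated by those of $\prod\big(L_\varphi^++|a_\varphi|+h\langle L_\varphi^+,x\rangle\big)$. Lemma 4.4(2) yields

$$\|e^t\|\|P_c\|\le e^{h\sqrt k}\,\|e^t\|\,\Big\|\prod_\varphi(L_\varphi^++|a_\varphi|)\Big\|=e^{h\sqrt k}\sqrt{V^+}.$$

Write $V_1=V^+$ and $V_2=V$. Together with Lemma 4.5(1), these bounds show in part $j$ that $\|\tau_\zeta\Phi\|^2\le e^{2s^*N_j}V_j$. Our choice of $\sigma$ gives

$$s^*N_j\le s\,\frac{1-\eta}{1-\eta/2}\,N\le s(1-\eta/2)N .$$

Corollary 3.2 now gives

$$\|\Pi_N^\perp\Phi\|^2\le4\ell\,e^{-s\eta N}V_j,\qquad s\eta=\tfrac12\eta^{3/2}(1-r).$$

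This includes $\ell=0$, since then $\Pi_N^\perp\Phi=0$. The same argument applies to $\Psi$, with $n-\ell$ in place of $\ell$. We conclude by (2.5), Cauchy–Schwarz and $4\sqrt{\ell(n-\ell)}\le2n$. $\square$

If $\mathcal B=\mathcal C=\emptyset$ and $l(\mathcal F)=k$, then $V^+\le k!\,(1-r^2)^{-2k}$. If in addition $\mathcal F$ lies on a ray from the origin, then $V^+=V$. Hence we obtain the following.

**Corollary 4.7** (logarithmic derivatives). *Let $\mathcal E$ and $\mathcal F$ each consist of $k\le(1-\eta)^2k_c$ points of modulus at most $r$. Then*

$$
\left|\int_{U(N)}\prod_{\varepsilon\in\mathcal E}\frac{\chi_g'(\varepsilon)}{\chi_g(\varepsilon)}\prod_{\varphi\in\mathcal F}\frac{\chi_{g^{-1}}'(\varphi)}{\chi_{g^{-1}}(\varphi)}\,dg-\operatorname{per}\Big(\frac1{(1-\varepsilon\varphi)^2}\Big)\right|\le4k\,e^{-\eta^{3/2}(1-r)N/2}\,\frac{k!}{(1-r^2)^{2k}} .
$$

*If $\mathcal F=\overline{\mathcal E}$, then the last fraction may be replaced by the permanent itself, provided that $\mathcal E$ lies on a ray from the origin or $k\le\frac14(1-\eta)^2k_c$.*

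As $k\le((1-r)N)^2$, the relative error tends to zero for fixed $\eta$ whenever $(1-r)N\to\infty$. No better scale is possible: for $\mathcal E=\mathcal F=(r)$, formula (4.1) shows that the relative error is exactly $r^{2N}$.

## 5 From the threshold to a limit profile

We now show that none of the three coefficients in $N_1$ can be lowered. The first two are easy.

**Proposition 5.1** (ratios). *Fix $0<r<1$ and $\eta>0$. Let $\mathcal A=\mathcal B$ consist of copies of $r$, let $\mathcal C=\mathcal D$ consist of copies of $-r$, and let $\mathcal E=\mathcal F=\emptyset$. If $N_1\ge(1+\eta)N$, then $R_N\le e^{-c_1N^2}R_\infty$ for some $c_1=c_1(r,\eta)>0$.*

*Proof.* Here $\Phi=\Psi=e^t$, and the function of Lemma 3.3 is

$$\varrho(\zeta)=N-2l(\mathcal B)\operatorname{Re}\frac{r\zeta}{1-r\zeta}-2l(\mathcal C)\operatorname{Re}\frac{r\zeta}{1+r\zeta}.$$

It equals $N-N_1$ at $\zeta=1$. By continuity of the two real parts, it is at most $-\eta N/2$ on an arc depending only on $r$ and $\eta$. Apply Lemma 3.3. $\square$

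For logarithmic derivatives the transition is gradual. It is governed by the support function of a limaçon. For $0\le r\le1$, set

$$
\omega_r(\phi)=\max_\vartheta\;\frac{1+2r\cos\vartheta+r^2}{(1+r)^2}\,\cos(\vartheta-\phi).
$$

This function is even in $\phi$, positive and jointly continuous, and its maximum is $\omega_r(0)=1$.

For $r>0$ it is strictly decreasing on $[0,\pi]$. To see this, call the fraction $f(\vartheta)$; it is even and strictly decreasing on $[0,\pi]$. The maximum defining $\omega_r(\phi)$ is therefore attained at some $\vartheta\in[0,\phi]$. Let $0\le\phi'<\phi$. If $\vartheta\le\phi'$, then the same $\vartheta$ shows that $\omega_r(\phi')>\omega_r(\phi)$. If $\vartheta>\phi'$, then $\omega_r(\phi')\ge f(\phi')>f(\vartheta)\ge\omega_r(\phi)$.

**Theorem 5.2** (limit profile). *Let $r\in[0,1)$ and $k\ge1$ depend on $N$. Suppose that*

$$(1-r)N\to\infty,\qquad r\to r_0\in[0,1],\qquad\sqrt{k_c/k}\to\theta\in[0,\infty],$$

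*with $(r_0,\theta)\ne(0,1)$. Then*

$$
\frac{(1-r^2)^{2k}}{k!}\int_{U(N)}\left|\frac{\chi_g'(r)}{\chi_g(r)}\right|^{2k}dg\;\longrightarrow\;\frac1\pi\operatorname{meas}\{\phi\in[0,\pi]:\omega_{r_0}(\phi)<\theta\}.
$$

*In particular, the limit is 1 if and only if $\theta\ge1$.*

*Proof.* For $\theta>1$ this follows from Corollary 4.7. So let $\theta\le1$, in which case $k\to\infty$. Put

$$N_c=2\sqrt k\,\frac{1+r}{1-r},\qquad x=(1-r^2)L_r,\qquad X=\frac{x^k}{\sqrt{k!}} .$$

Then $N/N_c\to\theta$, and $x$ and $X$ have norm 1. By (2.3), the quantity in the theorem is $\|\Pi_NX\|^2$. We will write $X$ as a superposition of the unit vectors

$$C_\phi=\exp\big(\sqrt k\,e^{i\phi}x-k/2\big),$$

each of which has a sharp threshold of its own.

*Step 1: the threshold of $C_\phi$.* Let $\Gamma(z)=(1-r)^2z/(1-rz)^2$. The substitution $\zeta=(w+r)/(1+rw)$ with $|w|=1$ gives $\Gamma(\zeta)=w|1+rw|^2/(1+r)^2$. Hence

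$$\max_{|\zeta|=1}\operatorname{Re}\big(e^{i\phi}\Gamma(\zeta)\big)=\omega_r(\phi).$$

Moreover, there is an absolute constant $K\ge1$ such that $|z\Gamma'(z)|\le K/(1-r)$ for $|z|\le e^{(1-r)/2}$. Fix $0<\delta<1$.

Suppose first that $N\ge N_c(\omega_r(\phi)+\delta)$, and take $\sigma=\delta/2K$. By (4.3),

$$
\log\|\tau_\zeta C_\phi\|^2=2\sqrt k\,(1-r^2)\operatorname{Re}\big(e^{i\phi}\zeta c(r\zeta)\big)=N_c\int_{-s}^s\operatorname{Re}\big(e^{i\phi}\Gamma(e^y\zeta)\big)\,dy\le2sN_c\big(\omega_r(\phi)+\tfrac\delta2\big).
$$

By Lemma 4.5(3), Corollary 3.2 applies with $\epsilon(\zeta)=\sqrt k\,(1-r^2)|c(r\zeta)|$ and $\ell=\sqrt k$. It gives

$$\|\Pi_N^\perp C_\phi\|^2\le4\sqrt k\,e^{-s\delta N_c}\le4\sqrt k\,e^{-\delta^2\sqrt k/K}.\tag{5.1}$$

Suppose next that $N\le N_c(\omega_r(\phi)-\delta)$. For $t=\sqrt k\,e^{i\phi}x$, the function of Lemma 3.3 is $\varrho(\zeta)=N-N_c\operatorname{Re}(e^{i\phi}\Gamma(\zeta))$. It is at most $-\delta N_c/2$ on the arc of length $\delta(1-r)/K$ centered at its minimum. Lemma 3.3 gives

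$$\|\Pi_NC_\phi\|^2\le e^{-c_0\delta^4k/4K^2}.\tag{5.2}$$

*Step 2: superposition.* Let $\pi_m=e^{-k}k^m/m!$ be the Poisson weights, so that

$$C_\phi=\sum_{m\ge0}\sqrt{\pi_m}\,e^{im\phi}\frac{x^m}{\sqrt{m!}} .$$

For a measurable set $I\subset[-\pi,\pi]$, write $|I|$ for its measure divided by $2\pi$, and define

$$X_I=\pi_k^{-1/2}\int_Ie^{-ik\phi}C_\phi\,\frac{d\phi}{2\pi}.$$

Then $X_{[-\pi,\pi]}=X$. The vectors $x^m/\sqrt{m!}$ are orthonormal, so

$$\|X_I\|^2=\sum_{m\ge0}\frac{\pi_m}{\pi_k}\,\big|\widehat{\mathbf 1_I}(k-m)\big|^2 .$$

We have $\pi_m\le\pi_k$, and $\pi_{k+j}/\pi_k\to1$ for each fixed $j$. Dominated convergence and Parseval's identity show that $\|X_I\|^2\to|I|$ for each fixed $I$.

Now split $[-\pi,\pi]$ into

$$I_1=\{\omega_{r_0}\le\theta-2\delta\},\qquad I_2=\{\omega_{r_0}\ge\theta+2\delta\}$$

and the remainder $I_3$. Since $\omega_r\to\omega_{r_0}$ uniformly, for large $N$ the bound (5.1) holds throughout $I_1$ and the bound (5.2) holds throughout $I_2$. As $\pi_k^{-1/2}=O(k^{1/4})$, both $\Pi_N^\perp X_{I_1}$ and $\Pi_NX_{I_2}$ tend to zero. Hence

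$$\limsup_{N\to\infty}\Big|\,\|\Pi_NX\|-\sqrt{|I_1|}\,\Big|\le\sqrt{|I_3|}.$$

The set $\{\omega_{r_0}=\theta\}$ has measure zero. This follows from strict monotonicity if $r_0>0$, and from $\omega_0\equiv1$ and $\theta\ne1$ if $r_0=0$. Letting $\delta\to0$ completes the proof. $\square$

Finally we specialize to $r_0=1$. For $0\le\phi\le\pi$, the function $\omega_1(\phi)$ is the maximum of $\cos^2(\vartheta/2)\cos(\phi-\vartheta)$ over $\vartheta\in[0,\phi]$. The three angles $\vartheta/2$, $\vartheta/2$ and $\phi-\vartheta$ add up to $\phi$, so the concavity of $\log\cos$ gives

$$\omega_1(\phi)=\cos^3(\phi/3).$$

In the notation of the introduction, $\theta=(16\kappa)^{-1/2}$, and Theorem 5.2 becomes (1.1).
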